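\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\vec{x}}
\newcommand{\y}{\vec{y}}
\newcommand{\kap}{\vec{\kappa}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\wt}{\check{\mathbf{w}}}
\newcommand{\xt}{\check{x}}
\newcommand{\yt}{\check{y}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[A uniform proof of B-H-H mirror symmetry for curves]{A uniform proof of homological Berglund--H\"ubsch--Henningson mirror symmetry for curve singularities}
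\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Habermann's theorem that the equivariant matrix factorisations of an invertible curve singularity are mirror to the Fukaya--Seidel category of the transpose polynomial on a crepant resolution, as conjectured by Futaki and Ueda. One computation covers loop, chain and Brieskorn--Pham polynomials, all admissible symmetry groups, and all equivariant deformations with an isolated singularity. It identifies both categories with a category of straight lines on a cylinder.
\end{abstract}
\maketitle

\section{Introduction}

Homological mirror symmetry for Landau--Ginzburg models compares the vanishing cycles of one singularity (the A--model) with the matrix factorisations of another (the B--model). For invertible polynomials the two singularities are related by transposing the matrix of exponents, and a smaller symmetry group on the B--side corresponds to an orbifold on the A--side. This article is about the case of curves, where the orbifold can be replaced by its crepant resolution.

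By the classification of Kreuzer and Skarke \cite{KS}, an invertible polynomial in two variables and its transpose have the form
\[
\w=x^py^\beta+x^\alpha y^q,\qquad \wt=\xt^p\yt^\alpha+\xt^\beta\yt^q,\qquad p,q\geq2,\quad \alpha,\beta\in\{0,1\}.
\]
They are of Brieskorn--Pham, chain or loop type according to whether $\alpha+\beta$ is $0$, $1$ or $2$. The maximal symmetry group of $\w$ is
\[
\Gamma_\w=\{(t_1,t_2)\in(\C^*)^2 : t_1^pt_2^\beta=t_1^\alpha t_2^q\},
\]
and a subgroup $\Gamma$ is \emph{admissible} if it contains the identity component. The B--model is the dg-category $\mf(\C^2,\Gamma,\w)$ of $\Gamma$-equivariant matrix factorisations.

Let $\ell=[\Gamma_\w:\Gamma]$. The dual group of $\Gamma$ is $\mu_\ell$, acting by $\xi\cdot(\xt,\yt)=(\xi\xt,\xi^{-1}\yt)$. Write $\widetilde X$ for the crepant resolution of $\C^2/\mu_\ell$. For small $\varepsilon>0$ the invariant polynomial $\wt-\varepsilon\xt\yt$ induces a Lefschetz fibration
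\[
W:\widetilde X\rightarrow\C .
\]
The A--model is its Fukaya--Seidel category $\FS(W;B)$, twisted by a B--field $B\in H^2(\widetilde X;\C)$. We use the definition of \cite{Hab}, which is recalled in Section \ref{sec:FS}, and give a new proof of the main theorem of that paper.

\begin{mthm}[{Habermann \cite[Theorem 1]{Hab}}]\label{main}
Let $\w$ be an invertible polynomial in two variables and $\Gamma$ an admissible group. Then
\[
\mf(\C^2,\Gamma,\w)\simeq\FS(W;0).
\]
Moreover, if $\w'$ is any polynomial with the same $\Gamma$-degree as $\w$ and an isolated singularity at the origin, then there is a class $B\in H^2(\widetilde X;\C)$ for which
\[
\mf(\C^2,\Gamma,\w')\simeq\FS(W;B).
\]
Both are quasi-equivalences of $\Z$-graded pre-triangulated $A_\infty$-categories over $\C$.
\end{mthm}

The first statement is the conjecture of Futaki and Ueda \cite[Conjecture 6.1]{FUD}. The second includes all the deformations $\w_{\vec\varepsilon}$ of \cite{Hab}, and the B--field is given explicitly by \eqref{mirrormap}. We also recover \cite[Corollary 1]{Hab}.

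\begin{mcor}\label{tilting}
Each category in Theorem \ref{main} has a full strong exceptional collection of length $(\mu(\wt)-1)/\ell+\ell$, where $\mu$ is the Milnor number.
\end{mcor}

For $\ell=1$ the theorem is due to Habermann and Smith \cite{HS}, after work of Futaki and Ueda on Brieskorn--Pham and type $D$ singularities \cite{FUBP,FUD}. A different equivariant A--model is studied by Cho, Choa and Jeong \cite{CCJ}. The only earlier proof of Theorem \ref{main} that we know of is the one in \cite{Hab}, which extends the method of \cite{HS} and takes the three types of polynomial in turn. On the B--side it uses explicit matrix factorisations of rank up to $\ell+1$, Serre duality and a split-generation theorem. On the A--side it solves the parallel transport equation near the nodes and then reroutes those vanishing paths which wind more than once around the origin. Deformations are treated by a further argument. None of these steps is needed here, and we use no result of \cite{Hab} or \cite{HS}.

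\subsection{Strategy of proof}
As in those papers, we match generators. The saving comes from choosing different ones. On each side there are finitely many objects attached to the branches of $\w^{-1}(0)$, and a family of objects indexed by the characters of $\Gamma$. The earlier proofs select characters from a rectangle, whereas we select those whose degree lies in an interval $[0,N)$.

On the B--side this choice gives the tilting object of Buchweitz, Iyama and Yamaura \cite{BIY}, whose work builds on that of Orlov \cite{Orl}. Their theorem is for $\Z$-graded rings and our grading group may have torsion, so we include a direct proof. On the A--side the same choice means that every vanishing path turns through less than $2\pi$, so the paths already form a distinguished collection.

To compute with this collection, we first convert symplectic areas and the B--field into local systems, after which only the isotopy classes of the vanishing cycles matter. We then write down these classes by the single formula \eqref{cycle}. The Morsification, and the idea of producing vanishing cycles by rotating a real one, come from \cite{HS}. That the exceptional curves should govern the relations between the generators is an observation of \cite{Hab}. The formula relies on the tropical localisation of Mikhalkin \cite{Mik} and Abouzaid \cite{Abo}, and is modelled on the mirrors to toric line bundles in \cite{Abo,Han}. On the open torus of $\widetilde X$ the function $W$ is a sum of three monomials, of the kind studied by Kerr \cite{Kerr} and closely related to those of \cite{AKO08}.

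\subsection{Structure of the paper}
Section \ref{sec:B} describes the B--model in terms of an elementary category $\mathcal C_\lambda$ of graded modules. Section \ref{sec:A} finds the same category in the A--model. In Section \ref{sec:end} we match the parameters $\lambda$ and deduce Theorem \ref{main} and Corollary \ref{tilting}.

\section{The B-model}\label{sec:B}

\subsection{Gradings}
The character group of $\Gamma_\w$ is $\Z^2/(p-\alpha,\beta-q)$, and the character group $L$ of $\Gamma$ is its quotient by the unique subgroup of order $\ell$. Hence
\[
p-\alpha=\ell a,\qquad q-\beta=\ell b,\qquad L=(\Z\x\oplus\Z\y)/(a\x-b\y)
\]
for positive integers $a$ and $b$. The ring $S=\C[x,y]$ is $L$-graded, and $\w=x^\alpha y^\beta(x^{\ell a}+y^{\ell b})$ lies in $S_{\vec c}$ for $\vec c=\alpha\x+q\y$. Define $\deg:L\to\Z$ by $\deg\x=b$ and $\deg\y=a$, and put
\[
\kap=\vec c-\x-\y,\qquad N=\deg\kap,\qquad I=\{i\in L: 0\leq\deg i<N\}.
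\]
We have $\ell N=(p-1)(q-1)-(1-\alpha)(1-\beta)$, so $N>0$ except for $\w=x^2+y^2$, where $N=0$ and $I$ is empty. If $N>0$ then $I$ is a set of representatives for
\[
L/\Z\kap=\Z^2/\Lambda,\qquad \Lambda=\Z(a,-b)+\Z(\alpha-1,q-1).
\]
The lattice $\Lambda$ has determinant $N$, so $|I|=N$.

\subsection{The basic objects}
For distinct $\lambda_1,\dots,\lambda_\ell\in\C^*$, let
\[
\w_\lambda=x^\alpha y^\beta\prod_{k=1}^\ell(x^a-\lambda_ky^b),\qquad R=S/(\w_\lambda).
\]
All modules and homomorphisms are $L$-graded, and $X(l)_j=X_{l+j}$. We call the following $R$-modules \emph{point modules}:
\begin{align*}
M_k&=\C[x^{\pm1},y^{\pm1}]/(x^a-\lambda_ky^b), && 1\leq k\leq\ell,\\
M_{x,m}&=\C[y^{\pm1}](m\x), && 0\leq m<a,\quad\text{if }\alpha=1,\\
M_{y,n}&=\C[x^{\pm1}](n\y), && 0\leq n<b,\quad\text{if }\beta=1.
\end{align*}
Let $Q$ be the localisation of $R$ at its homogeneous non-zero-divisors. It is a product of graded fields, one for each displayed factor of $\w_\lambda$: the $M_k$, together with $\C[y^{\pm1}]$ if $\alpha=1$ and $\C[x^{\pm1}]$ if $\beta=1$. So every $Q$-module is semisimple, and the point modules list the simple ones without repetition. Since $Q$ is flat over $R$, every $Q$-module is injective as a graded $R$-module.

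Let $\mathcal C_\lambda$ be the full subcategory of $R$-modules whose objects are the $R(i)$ for $i\in I$ and the point modules $M$. As $N<\deg\vec c$, its morphism spaces are
\begin{equation}\label{C}
\Hom(R(i),R(j))=S_{j-i},\qquad \Hom(R(i),M)=M_{-i},\qquad \Hom(M,M)=\C,
\end{equation}
and all others vanish. Composition is multiplication. For any module $X$, write
\[
X_+=\bigoplus_{\deg l>0}X_l .
\]

\begin{lem}\label{truncate}
\begin{enumerate}[(i)]
\item If $\deg l<0$ then $R(l)_+=R(l)$, and if $\deg l\geq N$ then $R(l)_+=Q(l)_+$.
\item Let $Y$ be a point module, or $R(l)$ with $\deg l<N$. Then restriction $\Hom(X,Y)\to\Hom(X_+,Y)$ is bijective for every module $X$.
\end{enumerate}
\end{lem}
\begin{proof}
The Koszul complex shows that the socle of $Q/R$ is
\[
\bigoplus_l\Ext^1_R(\C,R(l))\cong\bigoplus_l\Ext^2_S(\C,S(l-\vec c))=\C(-\kap).
\]
Each element of $Q/R$ is killed by a power of $(x,y)$, so each non-zero submodule contains this socle, which has degree $N$. In particular $Q/R$ vanishes in degrees above $N$. This gives the second part of (i), and the first part is clear.

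The module $X'=X/X_+$ lives in degrees at most $0$, so it has no non-zero map to a $Q$-module. For $\deg l<N$ it has none to $(Q/R)(l)$ either, as the socle of the latter has positive degree. Since $Q$-modules are injective, we get $\Hom(X',Y)=\Ext^1(X',Y)=0$ for both kinds of $Y$. This proves (ii).
\end{proof}

Each point module is a summand of some $Q(l)$ with $\deg l\geq N$. So for every $X\in\mathcal C_\lambda$ the module $X_+$ is finitely generated and torsion-free, that is, maximal Cohen--Macaulay.

\subsection{Morphisms and generation}
We use the standard description of the homotopy category of $\mf(\C^2,\Gamma,\w_\lambda)$ from \cite{Eis,Buc,Orl}; see also \cite{PV}. It is the quotient $\mathcal D$ of the bounded derived category of finitely generated graded $R$-modules by the perfect complexes. In $\mathcal D$ one has $(\vec c)\cong[2]$. If $X$ and $Y$ are maximal Cohen--Macaulay, then $\Hom_{\mathcal D}(X,Y[n])=\Ext^n_R(X,Y)$ for $n>0$. For $n\geq 0$, the space $\Hom_{\mathcal D}(X,Y[-n])$ consists of the maps from $X$ to an $n$th syzygy of $Y$, modulo those factoring through a free module. Finally, $\Ext^n_R(X,R(l))=0$ for $n>0$, as $R$ is Gorenstein.

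\begin{thm}\label{Bthm}
The functor $X\mapsto X_+$ induces a quasi-equivalence $\Tw\mathcal C_\lambda\simeq\mf(\C^2,\Gamma,\w_\lambda)$.
\end{thm}
\begin{proof}
Let $X,Y\in\mathcal C_\lambda$. The minimal free resolution of $X_+$ is generated in positive degrees, so it has no maps to $Y/Y_+$. Hence $\Ext^n(X_+,Y_+)=\Ext^n(X_+,Y)$ for all $n$. This vanishes for $n>0$, because $Y$ is free or injective. For $n=0$ it is $\Hom(X,Y)$, by Lemma \ref{truncate}(ii).

The same lemma gives $\Hom(X_+,R(l))=\Hom(X,R(l))=0$ whenever $\deg l<0$. The minimal free resolution of $Y_+$ consists of sums of such $R(l)$. So there is no non-zero map from $X_+$ to a syzygy of $Y_+$ of positive order, and no non-zero map $X_+\to Y_+$ factors through a free module. Altogether,
\[
\Hom_{\mathcal D}(X_+,Y_+[n])=\begin{cases}\Hom(X,Y)&\text{if }n=0,\\0&\text{otherwise.}\end{cases}
\]
A dg-category with cohomology in degree zero is formal, so we obtain a cohomologically fully faithful functor from $\Tw\mathcal C_\lambda$. Let $\mathcal D'\subseteq\mathcal D$ be its essential image.

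By Lemma \ref{truncate}(i), $\mathcal D'$ contains $R(l)_+$ for every $l\in L$, and therefore $R(l)/R(l)_+$. For $\deg l\geq0$ the composition factors of this quotient are one copy of $\C(l)$ and various $\C(l')$ with $0\leq\deg l'<\deg l$. By induction $\C(l)\in\mathcal D'$ whenever $\deg l\geq0$, and then for all $l$ because $(\vec c)\cong[2]$. So $\mathcal D'$ contains the modules of finite length. Now let $X$ be any finitely generated module. The maps $X\leftarrow X_+\rightarrow(X\otimes_RQ)_+$ have kernels and cokernels of finite length, and $X\otimes_RQ$ is a finite sum of point modules. Thus $X\in\mathcal D'$, and $\mathcal D'=\mathcal D$.
\end{proof}

\section{The A-model}\label{sec:A}

\subsection{Critical points and vanishing paths}\label{sec:crit}
The invariants $u=\xt^\ell$, $v=\yt^\ell$ and $w=\xt\yt$ satisfy $uv=w^\ell$, and
\[
W=w^\alpha u^a+w^\beta v^b-\varepsilon w .
\]
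The surface $\widetilde X$ is covered by $\ell$ toric charts $\C^2$, in each of which $w$ is the product of the coordinates. Its exceptional curves $C_1,\dots,C_{\ell-1}$ form a chain, and a basis of $H_2(\widetilde X)$. Write $\Sigma_t=W^{-1}(-t)$. Our reference fibre is $\Sigma=\Sigma_\delta$, for a small $\delta>0$.

If $N>0$ then $\xt\yt$ has lower weight than $\wt$, so by a weighted rescaling we may and do take $\varepsilon=1$. On the torus $\T=\{w\neq0\}$, which has coordinates $(u,w)$, we then have
\[
W=w(z_1+z_2-1),\qquad z_1=w^{\alpha-1}u^a,\quad z_2=w^{q-1}u^{-b},\qquad z_1^bz_2^a=w^N.
\]
The map $(z_1,z_2):\T\to(\C^*)^2$ is the covering associated with $\Lambda\subseteq\Z^2$. We may therefore write $\T=\R_{>0}^2\times\R^2/\Lambda$, where the point $(r,\theta)$ has
\begin{equation}\label{polar}
z_k=r_ke^{2\pi\ii\theta_k},\qquad \arg w=2\pi(b\theta_1+a\theta_2)/N.
\end{equation}
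Translating $\theta$ by $i\in L/\Z\kap=\Z^2/\Lambda$ fixes $z_1$ and $z_2$, and multiplies $W$ by $e^{2\pi\ii\deg(i)/N}$.

\begin{lem}\label{crit}
The critical points of $W$ are non-degenerate, and are as follows.
\begin{enumerate}[(i)]
\item There are $\ell$ over the origin of $\C^2/\mu_\ell$, all in $\Sigma_0$. Their vanishing cycles $E_1,\dots,E_\ell$ along $[0,\delta]$ are parallel cores of an annulus, namely the part of $\Sigma$ over a fixed neighbourhood of the origin. The region between $E_k$ and $E_{k+1}$ collapses onto $C_k$ in $\Sigma_0$.
\item If $\alpha=1$ there are $a$ more in $\Sigma_0$, at $w=0$, $u=e^{-2\pi\ii m/a}$. If $\beta=1$ there are $b$ more, at $w=0$, $v=e^{-2\pi\ii n/b}$. Their vanishing cycles $E_{x,m}$ and $E_{y,n}$ are isotopic to the nearby circles $|w|=\sqrt\delta$ in $\Sigma$.
\item There is one point $P_i\in\T$ for each $i\in I$. The point $P_0$ is positive real and lies in $\Sigma_{t_0}$ for some $t_0>0$, and $P_i$ is its translate by $-i$. The vanishing cycle of $P_0$ along $[\delta,t_0]$ is isotopic to the positive real locus of $\Sigma\cap\T$.
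\end{enumerate}
\end{lem}
\begin{proof}
The quadratic part of $\wt-\varepsilon\xt\yt$ is non-degenerate. By the equivariant Morse lemma \cite{Arn}, a $\mu_\ell$-equivariant change of coordinates near the origin removes the higher terms. The quadratic part is $-\varepsilon\xt\yt$ unless $\ell\leq2$, in which case $\mu_\ell$ acts by scalars. Either way, an equivariant linear map takes it to $\xt\yt$. These coordinate changes lift to the minimal resolution and identify $W$ with $w$, for which (i) is clear. If $N=0$ then $\wt-\varepsilon\xt\yt$ is quadratic and we are done, so suppose $N>0$.

The rest of $\{w=0\}$ consists of two copies of $\C^*$. Near the one with $u\neq0$ we have coordinates $(u,w)$, and $W=w^\alpha u^a+w^qu^{-b}-w$. If $\alpha=0$ then $\partial_uW\neq0$ along $w=0$. If $\alpha=1$ then $W=w(u^a-1+w^{q-1}u^{-b})$, and the two factors vanish transversely at the points listed in (ii). The other copy of $\C^*$ is symmetric.

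On $\T$ the zero fibre is smooth, and $(-W)^N=z_1^bz_2^a(1-z_1-z_2)^N$. The logarithm of the right-hand side has exactly one critical point, $(z_1,z_2)=(b,a)/(N+a+b)$. On the real triangle where all three factors are positive, this logarithm has negative definite Hessian and tends to $-\infty$ at the boundary. Its level sets there are ovals which shrink to the critical point, and (iii) follows.
\end{proof}

We describe vanishing paths in the $t$-plane, based at $\delta$. For the critical points in $\Sigma_0$ we use $[0,\delta]$. For $P_i$ we go clockwise around $|t|=\delta$ through the angle $2\pi\deg(i)/N$ and then radially outwards, and we call the vanishing cycle $V_i$. All these angles lie in $[0,2\pi)$. So, after pushing the longer arcs slightly inside the shorter ones, paths to different critical values meet only at $\delta$. In the clockwise ordering the $V_i$ come first, by increasing $\deg i$, and the cycles $E_k$, $E_{x,m}$, $E_{y,n}$ come last. Critical points with the same value share a path, so their vanishing cycles are disjoint and may be listed in any order.

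\subsection{The Fukaya--Seidel category}\label{sec:FS}
We follow the conventions of \cite[Section 3]{Hab}, which are based on \cite{AKO08}. Fix a complete K\"ahler form $\omega$ on $\widetilde X$ such that $|\nabla W|$ is bounded below outside a compact set and each $C_k$ has area $2\pi$. Nothing else about $\omega$ will matter, so the rescaling of $\varepsilon$ above was harmless. The Novikov parameter is specialised to $e^{\ii/\ell}$, so discs are weighted using the closed form
\[
\Omega=\frac{\ii}{\ell}\,\omega+B .
\]

Each vanishing cycle is graded with respect to the line field on $\Sigma$ induced by the holomorphic volume form of $\widetilde X$, and has the non-trivial spin structure. Its thimble $\Theta$ carries a connection form $\sigma_\Theta$ with $\diff\sigma_\Theta=B|_\Theta=\Omega|_\Theta$. The directed $A_\infty$-category $\mathcal A$ has the vanishing cycles as objects. Morphisms from an earlier cycle to a later one are spanned by intersection points, and the only other morphisms are multiples of the identities. The operations count immersed polygons $D$ in $\Sigma$ with convex corners \cite[Section 13b]{Sei}, with signs and with weights
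\[
\exp\Big(\int_D\Omega-\int_{\partial D}\sigma_\Theta\Big).
\]
By definition, $\FS(W;B)=\Tw\mathcal A$. As usual, the vanishing paths may be chosen freely: by a theorem of Seidel, stated in this setting in \cite[Theorem 4.2]{AKO06}, different choices give directed categories related by mutations.

\begin{lem}\label{soft}
\begin{enumerate}[(i)]
\item The vanishing cycles other than $E_2,\dots,E_\ell$ are linearly independent in $H_1(\Sigma)$.
\item There are rank one local systems on the vanishing cycles such that the weight of each polygon is the parallel transport around its boundary. For one of the two parallel orientations of the $E_k$, their holonomies $h_k$ satisfy $h_{k+1}/h_k=\exp\int_{C_k}\Omega$.
\item Define the weights by these local systems. Then $\mathcal A$ is unchanged, up to quasi-isomorphism, by ambient isotopies of $\Sigma$ and by isotopies of the individual $V_i$, with all brane data carried along.
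\end{enumerate}
\end{lem}
\begin{proof}
Let $A_k\subseteq\Sigma$ be the annulus between $E_k$ and $E_{k+1}$, and orient these curves so that $\partial A_k=E_{k+1}-E_k$. Let $\Theta_k$ be the thimble with boundary $E_k$. By Lemma \ref{crit}(i),
\begin{equation}\label{sphere}
[C_k]=[A_k-\Theta_{k+1}+\Theta_k].
\end{equation}
The thimbles form a basis of $H_2(\widetilde X,\Sigma)$. The kernel of the boundary map to $H_1(\Sigma)$ is the image of $H_2(\widetilde X)$, which by \eqref{sphere} is spanned by the $\Theta_k-\Theta_{k+1}$. This gives (i).

Since $\Sigma$ is an affine curve, $\Omega|_\Sigma=\diff\sigma$ for some $\sigma$. The weight of $D$ is then $\exp\int_{\partial D}(\sigma-\sigma_\Theta)$, so the forms $\sigma-\sigma_\Theta$ define the required local systems. We have $h_k=\exp(\int_{E_k}\sigma-\int_{\Theta_k}\Omega)$, and \eqref{sphere} gives (ii).

Areas no longer appear in the weights, so ambient isotopies change nothing. A generic isotopy of $V_i$ alters the configuration by ambient isotopies, apart from finitely many moves across a tangency or a triple point. Each such move can be made by a Hamiltonian isotopy of $V_i$ supported in a small disc. Hamiltonian invariance holds just as in the exact case \cite{Sei}. Indeed, the $E_k$ lie in a final block of pairwise disjoint curves, so any disc that is counted, for an operation or for a continuation map, has boundary on at most one of them. By (i), some primitive of $\omega|_\Sigma$ makes all the curves on that boundary exact. This gives the usual energy bound, and in particular all the sums are finite.
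\end{proof}

\subsection{The vanishing cycles}
In this subsection and the next we assume $N>0$. Put $z_0=t/w$, so that
\begin{equation}\label{relation}
\Sigma_t\cap\T=\{z_0+z_1+z_2=1\},\qquad z_0^Nz_1^bz_2^a=t^N .
\end{equation}
We simplify this equation by discarding each term where it is small. Fix a smooth non-decreasing function $\chi:[0,\infty)\to[0,1]$ which vanishes exactly on $[0,1]$ and equals $1$ on $[2,\infty)$. For small $\eta>0$ set
\[
\widehat\Sigma_t=\Big\{\sum_{k=0}^2\chi(|z_k|/\eta)\,z_k=1\Big\}\subseteq\T .
\]
We choose $\eta$ first, and then $\delta$ much smaller. In particular $\delta^N<\eta^{N+a+b}$, so that for $|t|=\delta$ we have $\min_k|z_k|<\eta$ everywhere on $\T$. Distances refer to the flat metric in the coordinates $(\log u,\log w)$.

\begin{lem}\label{tailor}
For $|t|=\delta$ there are diffeomorphisms $\Sigma_t\cap\T\to\widehat\Sigma_t$, depending smoothly on $t$, which move points by $O(\eta)$. They commute with complex conjugation and with translation by $\Z^2/\Lambda$, and preserve the orientations that both sides have as level sets.
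\end{lem}
\begin{proof}
Let $F_\tau$, for $\tau\in[0,1]$, interpolate linearly between the left-hand sides of the two equations. The difference $F_1-F_0$ and its first derivatives are $O(\eta)$, uniformly in $\delta$. At a point where $F_\tau=1$, the largest $|z_k|$ is at least $1/3$. Omitting the smallest term, we get
\[
\diff F_\tau=z_k\,\diff\log z_k+z_l\,\diff\log z_l+O(\eta).
\]
By \eqref{relation}, any two of the three constant covectors $\diff\log z_k$ are linearly independent over $\C$. So for small $\eta$ the map $\diff F_\tau$ is surjective, with a uniformly bounded right inverse. The normal velocity of the family $F_\tau^{-1}(1)$ is therefore $O(\eta)$. As the metric is complete, the normal flow exists for all $\tau\in[0,1]$, and it has the stated properties.
\end{proof}

From now on we identify $\Sigma\cap\T$ with $\widehat\Sigma_\delta$. For $k=0,1,2$ let $Z_k\subseteq\widehat\Sigma_\delta$ be the set where $|z_l|\leq\eta$ for both $l\neq k$. Its equation is $z_k=1$, so it is a union of flat holomorphic cylinders. The set $Z_0$ is a single cylinder, on which $w=\delta$ and $u$ is a coordinate.

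Let $O\subseteq\R^2_{>0}$ be the positive real locus of $\widehat\Sigma_\delta$. By Lemmas \ref{crit}(iii) and \ref{tailor}, it is a circle isotopic to $V_0$. It is a hexagon: the three arcs $O_k=O\cap Z_k$, which are straight in logarithmic coordinates, alternate with three open arcs $O_{kl}$ on which exactly $z_k$ and $z_l$ exceed $\eta$. Define a continuous map $\psi=(\psi_0,\psi_1,\psi_2)$ from $O$ to the boundary of the triangle $\{\psi_k\geq0,\ \psi_0+\psi_1+\psi_2=1\}$ as follows. It sends $O_{kl}$ to the vertex $\psi_k=\psi_l=0$, and it sends $O_k$ onto the side $\psi_k=0$, affinely in logarithmic coordinates. Thus
\begin{equation}\label{support}
\psi_k=0\quad\text{wherever}\quad z_k>\eta .
\end{equation}

\begin{prop}\label{cycles}
The vanishing cycles have the following isotopy classes in $\Sigma$.
\begin{enumerate}[(i)]
\item For $i=m\x+n\y\in I$, the cycle $V_i$ is the graph over $O$ of
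\begin{equation}\label{cycle}
\theta=\Big(\frac{\deg i}{b}\,\psi_1-m,\ \frac{\deg i}{a}\,\psi_2-n\Big)\in\R^2/\Lambda .
\end{equation}
\item Each $E_k$ is the core of $Z_0$.
\item If $\alpha=1$, then $E_{x,m}$ is the core of the component $u=e^{-2\pi\ii m/a}$ of $Z_1$. If $\beta=1$, then $E_{y,n}$ is the core of the component $v=e^{-2\pi\ii n/b}$ of $Z_2$.
\end{enumerate}
\end{prop}
\begin{proof}
For $0\leq d\leq\deg i$, consider the graph over $O$ of $\theta=(d\psi_1/b-m,\ d\psi_2/a-n)$, and let $t=\delta e^{2\pi\ii(d-\deg i)/N}$. By \eqref{polar}, on this graph
\begin{equation}\label{args}
(\arg z_0,\arg z_1,\arg z_2)=2\pi d\,\Big(\frac{\psi_0}{N},\frac{\psi_1}{b},\frac{\psi_2}{a}\Big).
\end{equation}
The moduli $|z_k|$ are the same as on $O$. By \eqref{support}, each $z_k$ is positive real wherever it contributes to the equation of $\widehat\Sigma_t$. So the graph lies in $\widehat\Sigma_t$. For $d=0$ it is the translate of $O$ by $-i$, which is the vanishing cycle of $P_i$ along the radial part of its path. As $d$ increases to $\deg i$, the parameter $t$ retraces the circular part of the path. This proves (i).

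On the core $|z_1|=|z_2|$ of $Z_0$, the functions $w$, $z_1$ and $z_2$ tend to $0$ with $\delta$. So do $u^a=z_1w^{1-\alpha}$ and $v^b=z_2w^{1-\beta}$. Our identification changes $|u|$, $|v|$ and $|w|$ by bounded factors, so for small $\delta$ this embedded circle lies in the annulus of Lemma \ref{crit}(i). It is not contractible, since it crosses $O$ exactly once. This proves (ii).

If $\alpha=1$ then $z_1=u^a$, so $Z_1$ has $a$ components, each with coordinate $w$. On the circle representing $E_{x,m}$ in Lemma \ref{crit}(ii), both $z_0$ and $z_2$ tend to $0$ with $\delta$. Our identification moves points by $O(\eta)$, so it takes this circle into the stated component of $Z_1$, and $w$ still winds once around it. The case $\beta=1$ is symmetric.
\end{proof}

\subsection{Straightening the vanishing cycles}
For small $\nu>0$, let $Z=[-\nu,1+\nu]\times\R/\Z$, and let $\widetilde Z$ be the strip which covers it. For $(m,n)\in\Z^2$, let $\widetilde V_{m,n}\subseteq\widetilde Z$ be the straight line through
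\[
(0,\,n/b)\qquad\text{and}\qquad(1,\,-m/a).
\]
Its image in $Z$ depends only on $i=m\x+n\y$, and its slope is $-\deg(i)/ab$.

\begin{prop}\label{model}
After isotopies of the kind allowed by Lemma \ref{soft}(iii), there is an orientation-preserving embedding $Z\subseteq\Sigma$ with the following properties.
\begin{enumerate}[(i)]
\item For $i=m\x+n\y\in I$, the set $V_i\cap Z$ is the image of $\widetilde V_{m,n}$.
\item The $E_k$ are vertical circles in $(0,1)\times\R/\Z$.
\item The set $E_{x,m}\cap Z$ is a small arc just beyond $(1,-m/a)$. It crosses each of the $V_i$ through that point once, along one vertical segment, and meets no other cycle. The same holds for $E_{y,n}$ and the point $(0,n/b)$.
\item No two vanishing cycles meet outside $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
The curves $E_1$, $E_{x,m}$ and $E_{y,n}$ are disjoint and, by Lemma \ref{soft}(i), pairwise non-isotopic. Their individual isotopies to disjoint curves can therefore be realised by one ambient isotopy \cite[Lemma 2.9]{FM}, and the other $E_k$ are parallel to $E_1$. So we may assume that all the cycles are as in Proposition \ref{cycles}.

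Suppose that $V_i$ and $V_j$ meet over a point of $O$, where $i\neq j$ and $d=\deg(j-i)\geq0$. By \eqref{cycle}, the vector $(d\psi_1/b,d\psi_2/a)$ is integral there and represents $j-i$ in $L/\Z\kap$. In particular $d\neq0$. Taking degrees gives $d(1-\psi_0)\equiv d\pmod N$, and since $0<d<N$ this forces $\psi_0=0$. So the $V_i$ meet one another only over $O_0$ and the closures of $O_{01}$ and $O_{02}$.

Identify $Z_0$ with $[0,1]\times\R/\Z$ using coordinates $(s,\arg u/2\pi)$, where $s$ is an increasing affine function of $\log|u|$. On $O_0$ we have $\psi=(0,1-s,s)$, so \eqref{cycle} reads
\[
\theta=\Big((1-s)\frac nb-s\frac ma\Big)\cdot(a,-b).
\]
Since $(a,-b)$ is the loop on which $w$ is constant and $u$ winds once, $V_i\cap Z_0$ is the segment from $(0,n/b)$ to $(1,-m/a)$.

Over the closures of $O_{01}$ and $O_{02}$ the function \eqref{cycle} is constant. So the $V_i$ which leave $Z_0$ through a given boundary point run together along an arc, which we call a \emph{bridge}, until they enter $Z_1$ or $Z_2$. Different bridges are disjoint. We claim that at both ends of a bridge the strands fan out clockwise in order of increasing $\deg i$. To see this, use a holomorphic coordinate $\log z_l$ on $Z_k$, with $l\neq k$. Along $O_k$ the function $\psi_l$ decreases affinely to $0$ as $\log|z_l|$ increases to $\log\eta$. By \eqref{args} with $d=\deg i$, the curve $V_i$ is straight in this coordinate, and its slope is a fixed negative multiple of $\deg i$. The strands on one bridge have distinct degrees, since their indices differ by multiples of $\x$ or by multiples of $\y$. This proves the claim.

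Now contract each bridge to a point, which changes neither the surface nor the isotopy classes of the curves. By the claim, the strands through such a point have the same cyclic order as the straight lines which prolong their segments in $Z_0$. We can therefore enlarge $Z_0$ by thin collars to a cylinder $Z$ in which they are these straight lines. This gives (i) and (ii), and the $V_i$ are disjoint outside $Z$.

Finally, if $\alpha=1$ then the only bridge entering the component $u=e^{-2\pi\ii m/a}$ of $Z_1$ is the one from $(1,-m/a)$. So $E_{x,m}$ crosses the fan of strands from this point once, and meets no other cycle. Slide the crossing along the fan into the collar, and do the same for $E_{y,n}$. This gives (iii) and (iv).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=6,yscale=1.7]
\fill[black!15] (0,0)--(0.45,0)--(0.45,-0.45)--cycle;
\fill[black!15] (1,0)--(0.45,0)--(0.45,0.55)--cycle;
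\draw[dashed] (-0.1,-1.2)--(-0.1,1.2);
\draw[dashed] (1.1,-1.2)--(1.1,1.2);
\draw[thick] (-0.1,0)--(1.1,0) node[right]{$\widetilde V_{0,0}$};
\draw[thick] (-0.1,0.1)--(1.1,-1.1) node[right]{$\widetilde V_{1,0}$};
\draw[thick] (1.1,-0.1)--(-0.1,1.1) node[left]{$\widetilde V_{0,1}$};
\draw[thick] (0.45,-1.2)--(0.45,1.2) node[above]{$\widetilde E_k$};
\node[below] at (0,0) {$x$};
\node[above] at (1,0) {$y$};
\end{tikzpicture}
\caption{The strip $\widetilde Z$ when $a=b=1$. The two slanted lines cover the same curve. They meet $\widetilde E_k$ one period apart, so the shaded triangles give the relation $x=\lambda_ky$ of $M_k$.}
\label{fig}
\end{figure}

\subsection{Brane structures and composition}

\begin{thm}\label{Athm}
Number the chain $C_1,\dots,C_{\ell-1}$ from a suitable end, independent of $B$. Then for each $B$ there are $\lambda_1,\dots,\lambda_\ell\in\C^*$ with
\begin{equation}\label{mirrormap}
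\frac{\lambda_{k+1}}{\lambda_k}=\exp\Big(\frac{2\pi\ii}{\ell}+\int_{C_k}B\Big)
\end{equation}
such that, if the $\lambda_k$ are distinct, $\FS(W;B)\simeq\Tw\mathcal C_\lambda$.
\end{thm}
\begin{proof}
If $N=0$ then $\mathcal A$ and $\mathcal C_\lambda$ each consist of $\ell$ orthogonal objects. So suppose $N>0$, and put the cycles in the position of Proposition \ref{model}. Remove any triple points by small translations of the lines. This does not change which of them cross.

\emph{Gradings.} Since $E_1$ is gradable, the line field on $Z$ is homotopic to the horizontal one. Each cycle meets $Z$ in a connected set. We may therefore choose the gradings so that, measuring angles in units of $\pi$, each $V_i\cap Z$ has phase in $(-\frac12,0]$ and the vertical curves and segments have phase $-\frac12$. An intersection point of an earlier cycle of phase $\phi_0$ with a later one of phase $\phi_1$ has degree $\lfloor\phi_1-\phi_0\rfloor+1$ \cite[Example 11.20]{Sei}. Here $-\frac12\leq\phi_1-\phi_0<0$, so all morphisms have degree $0$ and the only non-zero operation is the product.

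As all degrees are even, the sign of a triangle comes only from the spin structures \cite[Section 13b]{Sei}, and amounts to multiplying each holonomy by $-1$. We absorb it into the local systems. For each cycle other than the $E_k$, we then trivialise the local system over its arc in $Z$.

\emph{Triangles.} Consider an immersed triangle contributing to a product. Its corners lie in $Z$, and its sides lie on three different cycles. A side on a cycle $V$ other than the $E_k$ runs through the arc $V\setminus Z$ some number $n_V\geq0$ of times, always in the same direction. The boundary of the triangle has class $\sum\pm n_V[V]+n[E_1]$ for some $n\in\Z$, and this class vanishes in $H_1(\Sigma)$. By Lemma \ref{soft}(i) all the coefficients are zero. Hence the boundary stays in $Z$ and lifts to a closed loop in $\widetilde Z$, made of three straight segments. Since $[E_1]\neq0$, the strip $\widetilde Z$ embeds in the universal cover of $\Sigma$, which is a plane. The lifted triangle is therefore the Euclidean triangle bounded by these segments.

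Conversely, three pairwise crossing lines in $\widetilde Z$ with decreasing phases bound exactly one triangle. They occur in anticlockwise order around it, so it contributes to the product.

\emph{Morphisms between the $V_i$.} Let $i=m\x+n\y$ and $j$ be elements of $I$ with $\deg i<\deg j$. The points of $V_i\cap V_j$ correspond to the lifts $\widetilde V_{m',n'}$ of $V_j$ which meet $\widetilde V_{m,n}$. Comparing heights at $s=0$ and $s=1$, we see that these lines meet exactly when $m'\geq m$ and $n'\geq n$. Label their intersection by $x^{m'-m}y^{n'-n}$. This identifies $\Hom(V_i,V_j)$ with $S_{j-i}$, and by the count of triangles the labels multiply under composition. Distinct cycles of the same degree are parallel in $Z$, and correspondingly $S_{j-i}=0$.

\emph{Morphisms to $E_k$.} Let $\widetilde E_k$ be the vertical line which covers $E_k$, and trivialise the local system along it. It meets each $\widetilde V_{m,n}$ once. Denote the resulting generator of $\Hom(V_i,E_k)\cong\C$ by $x^{-m}y^{-n}$. All triangles in $\widetilde Z$ now have weight $1$, so the labels again multiply under composition. The line $\widetilde V_{m-a,n+b}$ is the translate of $\widetilde V_{m,n}$ by one period, so it gives the same generator, multiplied by a holonomy (see Figure \ref{fig}):
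\[
x^{a-m}y^{-b-n}=\lambda_k\,x^{-m}y^{-n},\qquad \lambda_k=-h_k^{\pm1}.
\]
Thus $\Hom(V_i,E_k)=(M_k)_{-i}$, compatibly with composition. The exponent $\pm1$ is independent of $k$ and $B$. Reversing the numbering of the chain inverts the ratios of consecutive $\lambda_k$, so Lemma \ref{soft}(ii) gives \eqref{mirrormap} for one of the two numberings.

\emph{Morphisms to $E_{x,m}$ and $E_{y,n}$.} The lift of $E_{x,m}\cap Z$ near $(1,-m/a)$ meets the lift $\widetilde V_{m',n}$ of a vanishing cycle exactly when $m'=m$. Label that intersection by $y^{-n}$. Composition with a power of $y$ multiplies the labels. Composition with a monomial divisible by $x$ is zero, because the third crossing is missing. Thus $\Hom(V_i,E_{x,m})=(M_{x,m})_{-i}$, compatibly with composition, and symmetrically $\Hom(V_i,E_{y,n})=(M_{y,n})_{-i}$.

The cycles $E_k$, $E_{x,m}$ and $E_{y,n}$ are pairwise disjoint. Comparing with \eqref{C}, we have an isomorphism $\mathcal A\cong\mathcal C_\lambda$ which sends $V_i$ to $R(i)$ and the remaining cycles to the point modules.
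\end{proof}

\section{Mirror symmetry and deformations}\label{sec:end}

A graded automorphism of $S$ identifies the categories of matrix factorisations of a polynomial and its image. Rescaling $x$ and $y$ allows us to multiply $\w_\lambda$ by any non-zero constant, and all the $\lambda_k$ by any common factor. So $\mf(\C^2,\Gamma,\w_\lambda)$ depends only on the ratios of the $\lambda_k$.

\begin{lem}\label{normal}
Every $\w'\in S_{\vec c}$ with an isolated singularity at the origin is taken by a graded automorphism of $S$ to some $\w_\lambda$, with the $\lambda_k$ distinct and non-zero.
\end{lem}
\begin{proof}
Any two monomials in $S_{\vec c}$ differ by a power of $x^a/y^b$. So, up to a constant,
\[
\w'=x^{\alpha'}y^{\beta'}\prod_{k=1}^{\ell'}(x^a-\lambda_ky^b),\qquad \lambda_k\neq0,
\]
where $\alpha'\equiv\alpha\pmod a$ and $\beta'\equiv\beta\pmod b$. As $\w'$ has no repeated factor, the $\lambda_k$ are distinct and $\alpha',\beta'\in\{0,1\}$. Hence $\alpha'=\alpha$ unless $a=1$. If $a=1$ then $x\mapsto x+\gamma y^b$ is a graded automorphism which does not affect $\beta'$. It changes $\alpha'$ from $0$ to $1$ if we take $\gamma=\lambda_1$, and from $1$ to $0$ if we take $\gamma$ generic. So we can arrange $\alpha'=\alpha$, and likewise $\beta'=\beta$. Comparing degrees then gives $\ell'=\ell$.
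\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{Bthm} and \ref{Athm},
\[
\mf(\C^2,\Gamma,\w_\lambda)\simeq\FS(W;B)
\]
whenever the $\lambda_k$ are distinct and satisfy \eqref{mirrormap}. For $B=0$ we may take $\lambda_k=e^{(2k+1)\pi\ii/\ell}$. These are the $\ell$th roots of $-1$, so $\w_\lambda=\w$, which proves the first statement. For the second, Lemma \ref{normal} lets us assume that $\w'=\w_\lambda$. Since the $C_k$ form a basis of $H_2(\widetilde X)$, the equations \eqref{mirrormap} can be solved for $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tilting}]
The objects of $\mathcal C_\lambda$ form a full strong exceptional collection of length $N+\alpha a+\beta b+\ell$. The number $\ell(N+\alpha a+\beta b)+1$ equals $(p-1)(q-1)$, $p(q-1)+1$ or $pq$ when $(\alpha,\beta)$ is $(0,0)$, $(0,1)$ or $(1,1)$ respectively. In each case this is $\mu(\wt)$, and the case $(1,0)$ follows by exchanging the variables.
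\end{proof}

\end{document}
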